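\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact periodic flappers of a knotted Hookean loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free loop of elastic string can slide along itself in any shape. Tufillaro recently computed periodic ``flappers'' near the sliding ring on a chain of masses, and asked whether a knot that obeys Hooke's law has any. I give flappers in closed form for every knot type and every stretch. They solve the equations of the continuous string exactly, conserve energy, stay taut and never touch themselves. A knot drawn with $n$ crossings flaps $2M+n(1-c)^2/c$ times per trip of its material, whatever the amplitude, where $c$ is the ratio of the transverse to the longitudinal wave speed and $M$ is any integer above $n(1-c)$. The flappers have corners, as every out-of-plane rotating wave of the string must. A second exact family, polygons with a pulsating tension, shows that relative periodic orbits come arbitrarily close to every smooth sliding loop, and not only to the ring. In the other direction, I prove that no relative periodic orbits branch from the linear modes of a generic smooth sliding loop. Whether a knot has a flapper without corners is not decided.
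\end{abstract}

\maketitle

\section{Introduction}

A free closed string keeps an arbitrary shape if its material runs along the curve as fast as a transverse wave. Routh explained this for an inextensible chain \cite{Routh}, and Healey and Papadopoulos extended it to elastic strings, knotted or not \cite{HP}. Healey proved that the spinning ring of a Hookean string is orbitally stable \cite{H90} and that the other sliding loops are stable as a family \cite{H96}. Much less is known about periodic motions near these loops. Keller's string, whose tension is proportional to its stretched length, obeys a linear wave equation \cite{Keller}, and a ripple on any of its sliding loops returns exactly. For other tension laws the known exact motions, such as those of Rosenau and Rubin \cite{RR}, are highly symmetric.

Tufillaro recently computed rotating waves and flappers near the spinning Hookean ring, using Newton's method on a chain of masses \cite{T1}. As he points out, the existence theorems for the chain do not cover the string. He also found that ripples on simulated sliding knots fail to return, traced the failure to the coupling of bending and stretching waves, and left open whether a Hookean knot has any periodic flapper. In a later study of the relativistic loop and its Newtonian limit he showed that a smooth turning wave on the ring steepens until it has corners, and that a zigzag on a circle is an exact rotating wave \cite{T2}. In the zigzag one transverse wave lies in a plane and the other along the normal to that plane, as in the cosmic string loops of Allen, Casper and Ottewill \cite{ACO}. It is unknotted and its shape does not change. Corners are part of the standard theory of the elastic string, where they appear as contact discontinuities \cite{KK,HHR,Reiff,Young}, and Greenberg and Rascle built periodic solutions of one-dimensional elasticity by fitting waves together \cite{GR}. I know of no earlier exact periodic motion of a knotted Hookean string other than sliding.

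Here I prove three results for the continuous Hookean string. First, every knot type carries flappers at every stretch (Theorem~\ref{th:knots}). This answers the question of Ref.~\cite{T1} in the class of energy-conserving motions with corners. The flappers use the zigzag of Refs.~\cite{T2,ACO} on horizontal arcs. The new element is a vertical segment that turns the zigzag completely into stretching waves and turns them back at another height, so that strands can pass over one another. Second, relative periodic orbits accumulate on every smooth sliding loop (Theorem~\ref{th:dense}). Reference~\cite{T1} found numerically that such orbits surround one loop, the ring. Third, a generic smooth sliding loop has no orbits that branch from its linear modes (Theorem~\ref{th:generic}), so the first result requires special shapes. No numerical computation is used.

Section II sets out the model and the conditions at a corner. Section III shows that a knot cannot be a rotating wave. Section IV constructs the flappers and Sec.~V the orbits near an arbitrary loop. Section VI treats generic smooth loops, and Sec.~VII lists what remains open.

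\section{Model and symmetries}

\subsection{Equations of motion}

The position of the string is $\br(s,t)$, where the natural arc length $s$ is taken modulo the natural length $L$. The stretch is $\nu=|\br_s|$. In units in which the stiffness and the mass per natural length are 1, the tension is $\nu-1$, the elastic energy density is $W=\frac12(\nu-1)^2$, and
\begin{equation}
\br_{tt}=\bN_s,\qquad \bN=(1-1/\nu)\,\br_s . \label{eq:motion}
\end{equation}
Smooth solutions conserve energy and pseudomomentum locally,
\begin{align}
\left(\tfrac12|\br_t|^2+W\right)_t&=(\bN\cdot\br_t)_s, \label{eq:energy}\\
(\br_t\cdot\br_s)_t&=\left(\tfrac12|\br_t|^2+\bN\cdot\br_s-W\right)_s, \label{eq:pseudo}
\end{align}
where $\bN\cdot\br_s-W=\frac12(\nu^2-1)$. By a \emph{motion} I mean a Lipschitz function $\br$ that is taut ($\nu>1$) and satisfies all of Eqs.~(\ref{eq:motion})--(\ref{eq:pseudo}) in the sense of distributions. A motion may have corners, but they may not absorb or supply energy.

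Equation~(\ref{eq:motion}) becomes linear in two cases. Where the stretch has a constant value $\nu_0$ it reads $\br_{tt}=c^2\br_{ss}$, with
\begin{equation}
c=(1-1/\nu_0)^{1/2}. \label{eq:c}
\end{equation}
Where the unit tangent is constant it reads $\br_{tt}=\br_{ss}$. All the orbits below are assembled from regions of these two kinds.

\subsection{Kinks and stretch fronts}

Let $\br$ be continuous and piecewise smooth, and let it solve Eq.~(\ref{eq:motion}) on each side of a curve that moves through the material at the speed $\dot s$. Write $[f]$ for the jump of $f$ across the curve and $\{f\}$ for the mean of its two values. Continuity gives $[\br_t]=-\dot s[\br_s]$, and Eq.~(\ref{eq:motion}) holds across the curve if
\begin{equation}
[\bN]=\dot s^2[\br_s]. \label{eq:RH}
\end{equation}
With these two relations and the identity $[fg]=\{f\}[g]+[f]\{g\}$, the jump conditions of Eqs.~(\ref{eq:energy}) and (\ref{eq:pseudo}) reduce to $\dot sD=0$ and $D=0$, where $D=[W]-\{\bN\}\cdot[\br_s]$. Two familiar kinds of jump \cite{KK,HHR} meet all three conditions.

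At a \emph{kink} the stretch is continuous and $\dot s^2=1-1/\nu$. Then $\bN=\dot s^2\br_s$ on both sides, so Eq.~(\ref{eq:RH}) holds, and $D=[W]-\frac12\dot s^2[\nu^2]=0$. The angle of the corner is arbitrary.

At a \emph{stretch front} the unit tangent is continuous and $\dot s^2=1$. Then $[\bN]=[\br_s]$, and $D=0$ because $W$ is quadratic in $\nu$.

Isolated points where such curves meet contribute nothing, since all the densities and fluxes are bounded. A taut, continuous, piecewise smooth solution whose only jumps are kinks and stretch fronts is therefore a motion.

\subsection{Sliding loops and relative periodic orbits}

If $\bC$ is a closed curve with $|\bC'|=\nu_0>1$, then $\br=\bC(s+ct)$ is a motion, the sliding loop. Its material moves at the speed $u=c\nu_0$ and makes one trip around the curve in the time $L/c$.

A relative periodic orbit repeats after a time $\tau$ up to a rotation and a relabeling of the material. Equivalently,
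\begin{equation}
\br(s,t)=\mathsf R(t)\,\bX(x,t),\qquad x=s+\sigma t, \label{eq:rpo}
\end{equation}
where $\mathsf R(t)$ is a rotation with constant angular velocity $\bO$ and $\bX$ has period $\tau$ in $t$. Equation~(\ref{eq:motion}) becomes
\begin{equation}
\begin{gathered}
\bX_{tt}+2\sigma\bX_{xt}+2\bO\times(\bX_t+\sigma\bX_x)+\bO\times(\bO\times\bX)=(q\bX_x)_x,\\
q=1-\sigma^2-1/|\bX_x| .
\end{gathered}\label{eq:frame}
\end{equation}
The orbit is a relative equilibrium if it can be written with $\bX$ independent of $t$. A relative equilibrium with $\bO\neq0$ is a rotating wave. As for the knots of Ref.~\cite{T1}, I call a relative periodic orbit a \emph{flapper} if its shape changes, that is, if its shapes at different times are not all congruent. All knots are understood to be tame.

\section{Rotating waves}

The simplest way for a knot to move periodically without sliding would be to turn rigidly. Reference~\cite{T2} found the zigzag wave and argued, from an expansion in the amplitude, that a smooth out-of-plane wave cannot turn rigidly. The following statement holds at every amplitude. Its proof uses first integrals like those of Hanna for an inextensible string without flow \cite{Hanna}.

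\begin{proposition}\label{pr:rot}
A rotating wave that does not lie in a plane normal to its axis has uniform stretch, lies at a constant distance from the axis, and has a slope of constant magnitude. Hence no such wave has a continuous tangent, and no rotating wave is a nontrivial knot.
\end{proposition}

\begin{proof}
Take the axis vertical and write $\bX=(\chi,z)$ with $\chi$ complex. Equations~(\ref{eq:frame}) and (\ref{eq:pseudo}) give
\begin{equation}
qz'=F,\qquad (q\chi')'=2i\sigma\Omega\chi'-\Omega^2\chi,\qquad (1-\sigma^2)\nu^2+\Omega^2|\chi|^2=\text{const}, \label{eq:rot}
\end{equation}
with $F$ constant. Since $z$ is periodic and not constant, $z'$ takes both signs. This excludes $\sigma^2\ge1$, for which $q<0$. The last equation then makes $\nu$ and $q$ continuous. If $F\ne0$, then $|q|\ge|F|/\max\nu$, and $q$ and $z'$ each keep one sign. Thus $F=0$.

Where $q=0$ the stretch is $\nu_0=1/(1-\sigma^2)$ and $|\chi|$ has a fixed value $\rho$. The Lipschitz function $q\chi'$ vanishes on this set, so its derivative vanishes almost everywhere on it, and there $2i\sigma\chi'=\Omega\chi$. The set contains almost every point with $z'\ne0$, and at such points $|\chi'|<\nu_0$. Tautness gives $\sigma\neq0$, and so
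\begin{equation}
|\Omega|\rho<2|\sigma|\nu_0. \label{eq:ineq}
\end{equation}
The second and third of Eqs.~(\ref{eq:rot}) give
\[
q\,\im(\chi^*\chi')=\sigma\Omega(|\chi|^2-\rho^2)=-\frac{\sigma(\nu^2-\nu_0^2)}{\Omega\nu_0}.
\]
Here $q=(\nu-\nu_0)/\nu\nu_0$ and $|\im(\chi^*\chi')|\le|\chi|\nu$. Therefore $|\Omega||\chi|\ge|\sigma|(\nu+\nu_0)$ on the open set where $q\ne0$. At a boundary point of that set this contradicts Eq.~(\ref{eq:ineq}), so the set is empty. Thus $\nu=\nu_0$ everywhere, $\chi\propto\exp(-i\Omega x/2\sigma)$, and $|z'|$ is a nonzero constant. Finally, a simple closed curve on a cylinder or in a plane is unknotted.
\end{proof}

Corners are therefore needed even for the out-of-plane rotating waves of the ring.

\section{Flappers on knots}

\subsection{Staircases}

A \emph{staircase} is a closed curve $\bC=(C_1,C_2,C_3)$, with $|\bC'|=\nu_0$ and without cusps, made of finitely many smooth horizontal arcs (treads) and vertical segments (risers). Each riser is taken to run from one tread to the next. Let $L_{\rm t}$ and $L_{\rm r}$ be the total natural lengths of the treads and of the risers. I call the staircase \emph{tuned} to the period $\tau$ if the height of every riser is a whole multiple of $\tau/2$ and
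\begin{equation}
\frac{L_{\rm t}}{2c}+\frac{L_{\rm r}}{1+c}=M\tau \label{eq:tuned}
\end{equation}
for an integer $M$.

The left side of Eq.~(\ref{eq:tuned}) is the time a signal needs to go around the sliding loop, if it travels as a transverse wave on the treads and as a longitudinal wave on the risers. Let $\vartheta(x)$ be the time at which it reaches $x$. This function is continuous, with slope $1/(2c)$ on the treads and $1/(1+c)$ on the risers. Let $h$ be any continuous, piecewise linear function of period $\tau$ with $h'=\pm1$, for example a triangle wave. Define
\begin{equation}
\zeta(x,t)=
\begin{cases}
2h\big(t-\vartheta(x)\big) & \text{on a tread},\\[2pt]
(1+c)\,h\big(t-\vartheta(x)\big)+(1-c)\,h\big(t-\vartheta(x)+2\nu_0(x-x_j)\big) & \text{on the riser that starts at } x_j,
\end{cases}\label{eq:zeta}
\end{equation}
and
\begin{equation}
\br(s,t)=\left(\sqrt{1-\epsilon^2}\,C_1(x),\ \sqrt{1-\epsilon^2}\,C_2(x),\ C_3(x)+\epsilon u\,\zeta(x,t)\right),\qquad x=s+ct. \label{eq:flapper}
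\end{equation}
At $\epsilon=0$ this is the sliding staircase. The amplitude $\epsilon$ is the sine of the angle between a rippled tread and the horizontal.

\begin{proposition}\label{pr:stair}
Let $\bC$ be a staircase tuned to $\tau$, with at least one riser. For $0<\epsilon<c/2$, Eq.~(\ref{eq:flapper}) is a flapper, with $\br(s,t+\tau)=\br(s+c\tau,t)$. If $\bC$ is simple and also $\epsilon<1/(2u)$, then at every instant the string is a simple curve with the knot type of $\bC$.
\end{proposition}

\begin{proof}
\emph{Treads.} Here $C_3'=0$ and $u\zeta_x=-\nu_0h'$, so
\[
|\br_s|^2=(1-\epsilon^2)\nu_0^2+\epsilon^2\nu_0^2=\nu_0^2 .
\]
The equation of motion is then $\br_{tt}=c^2\br_{ss}$. It holds, because the horizontal components depend only on $s+ct$, and the vertical component depends only on $t-\vartheta=(ct-s)/(2c)+\text{const}$. The corners of $h$ move with $\dot s=c$ at the stretch $\nu_0$, and are kinks.

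\emph{Risers.} By Eq.~(\ref{eq:c}),
\[
\frac1{1+c}+\frac1{1-c}=2\nu_0 .
\]
The two arguments of $h$ in Eq.~(\ref{eq:zeta}) are therefore $(t-s)/(1+c)$ and $(t+s)/(1-c)$, up to constants, and
\begin{equation}
\zeta_x=h'\big(t-\vartheta+2\nu_0(x-x_j)\big)-h'(t-\vartheta)\in\{0,\pm2\}. \label{eq:zx}
\end{equation}
The horizontal components of $\br$ are constant. The vertical component of $\br_s$ has the sign of $C_3'$ and the magnitude $\nu_0$ or $\nu_0(1\pm2c\epsilon)$. For $\epsilon<c/2$ the smallest of these exceeds $\nu_0(1-c^2)=1$. The riser is thus taut with a constant tangent, and the equation of motion is $\br_{tt}=\br_{ss}$. It holds, because $C_3$ is linear in $s$ and $t$ and the two terms of $\zeta$ depend only on $t-s$ and $t+s$. The corners of $h$ are stretch fronts.

\emph{Junctions.} At the start of a riser $2\nu_0(x-x_j)$ is zero. At its end it is twice the height of the riser, a multiple of $\tau$. At both places Eqs.~(\ref{eq:zeta}) and (\ref{eq:zx}) give $\zeta=2h(t-\vartheta)$ and, except at isolated times, $\zeta_x=0$. Hence $\br$ is continuous at each junction, and the stretch is $\nu_0$ on both sides. A junction stays at fixed $x$, so $\dot s=-c$ and it is a kink. The same is true of a corner between two treads.

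\emph{Closure.} By Eq.~(\ref{eq:tuned}), $\vartheta(x+L)=\vartheta(x)+M\tau$, so $\br$ has period $L$ in $s$. By Sec.~II\,B it is a motion. It has the form (\ref{eq:rpo}) with $\sigma=c$ and $\bO=0$.

\emph{Change of shape.} The end of a riser is a corner of the string. The arc length from it to a kink on the next tread grows at the rate $2u$, and so takes a continuum of values. A single shape has only finitely many arc lengths between corners. The shapes are therefore not all congruent.

\emph{Knot type.} Two points of the string can coincide only if the corresponding points of $\bC$ lie on one vertical line. They cannot lie on the same riser, along which the height is strictly monotonic. Otherwise their heights on $\bC$ differ by at least $\tau/2$, because $\bC$ is simple and all treads and ends of risers lie on levels $\tau/2$ apart. The range of $h$ has length at most $\tau/2$, and $\zeta$ is twice a weighted mean of values of $h$. The vertical displacements of the two points thus differ by at most $\epsilon u\tau<\tau/2$, and the points stay apart. This holds for every smaller $\epsilon$ as well. Reducing $\epsilon$ to zero at fixed $t$ is then a piecewise smooth isotopy from the string to $\bC$.
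\end{proof}

On the treads the flapper is a frozen curve plus a ripple that runs at $2u$, like the knot flappers of Keller's string \cite{T1}. The coupling to stretching waves, which spoils the return in the simulations of Ref.~\cite{T1}, is absent on the treads and complete at the junctions. Each riser holds a standing stretching wave with a node of tension at either end, so the treads never feel a change of tension.

\subsection{Every knot type}

\begin{theorem}\label{th:knots}
Let a knot type have a diagram with $n\ge1$ crossings. Choose any natural length $L$, any stretch $\nu_0>1$ and any integer $M>n(1-c)$. There is a sliding knot of this type, length and stretch for which Eq.~(\ref{eq:flapper}) is a flapper whenever
\begin{equation}
0<\epsilon<\min\left(\frac c2,\frac1{2u}\right). \label{eq:range}
\end{equation}
The flapper never touches itself, keeps the knot type, and returns after the time
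\begin{equation}
\tau=\frac{L}{2cM+n(1-c)^2}. \label{eq:period}
\end{equation}
\end{theorem}

\begin{proof}
Define $\tau$ by Eq.~(\ref{eq:period}), and let $L_{\rm t}=2c\tau[M-n(1-c)]$, which is positive. Draw the diagram as a smooth curve in a horizontal plane and scale it to the length $\nu_0L_{\rm t}$. At each crossing raise a short piece of the upper strand by $\tau/2$, and join it to the rest by two risers. The result is a simple staircase of the given knot type. Its $2n$ risers have the natural length $L_{\rm r}=n\tau/\nu_0=n\tau(1-c^2)$. Then
\[
L_{\rm t}+L_{\rm r}=\tau[2cM+n(1-c)^2]=L,\qquad
\frac{L_{\rm t}}{2c}+\frac{L_{\rm r}}{1+c}=M\tau .
\]
The staircase is tuned, and Proposition~\ref{pr:stair} applies.
\end{proof}

The number of returns per trip is
\begin{equation}
\frac{L}{c\tau}=2M+n\,\frac{(1-c)^2}{c}.
\end{equation}
It does not depend on the amplitude, on the profile $h$ or on how the diagram is drawn. The first term is the linear flap rate of a ring with $M$ lobes \cite{T1}. The second is the contribution of the crossings, and it vanishes as the two wave speeds become equal. Since $cu=\nu_0-1$, the bound in Eq.~(\ref{eq:range}) is $c/2$ for all stretches up to 100\%. At 30\% stretch $c=(3/13)^{1/2}$, a trefoil returns about $2M+1.69$ times per trip, and $\epsilon$ may reach 0.24. For comparison, the ripples simulated in Ref.~\cite{T1} have a largest slope of 0.18.

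\section{Orbits near every sliding loop}

\subsection{Pulsating polygons}

At the junctions of a staircase the tension is constant and the corner moves. There is a complementary family in which the corners stand still and the tension varies, and it allows sides in any direction.

Let $\boldsymbol\Gamma(y)$ be a closed polygon parametrized by arc length, with a vertex at $y=0$. Suppose that its sides are whole multiples of a length $d$, that its perimeter is $\nu_0L=kd$, and that $k(1+c)/2$ is an integer. Let $\phi$ be a smooth nonconstant function of period $d$. Define $a$ and $b$ as functions of $s$ and $t$ by
\begin{equation}
s+t=2(1-c)a+\phi(a),\qquad s-t=2(1+c)b+\phi(-b), \label{eq:ab}
\end{equation}
and put
\begin{equation}
\br(s,t)=\boldsymbol\Gamma(y),\qquad y=a+b. \label{eq:poly}
\end{equation}
For $\phi=0$ this would give $y=\nu_0(s+ct)$, the sliding polygon.

\begin{proposition}\label{pr:poly}
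If $\max|\phi'|$ is small enough, Eq.~(\ref{eq:poly}) is a relative periodic orbit with $\tau=2d$, $\sigma=c$ and $\bO=0$. It is not a relative equilibrium.
\end{proposition}

\begin{proof}
Let $A=2(1-c)+\phi'(a)$ and $B=2(1+c)-\phi'(-b)$. For small $\phi'$ both are positive, so Eqs.~(\ref{eq:ab}) can be solved for $a$ and $b$, and
\[
y_s=\frac1A+\frac1B,\qquad y_t=\frac1A-\frac1B .
\]
The stretch $y_s$ is continuous and close to $\nu_0$, so the string is taut. On each side of the polygon the tangent is constant and $y_{tt}=y_{ss}$, so Eq.~(\ref{eq:motion}) holds there.

At a vertex $a+b$ is a multiple of $d$. Then $\phi'(a)=\phi'(-b)$ and $A+B=4$, which gives
\[
y_s^2-y_t^2=\frac4{AB}=\frac{A+B}{AB}=y_s .
\]
The vertex moves through the material at $\dot s=-y_t/y_s$. Hence $\dot s^2=1-1/y_s$, and the vertex is a kink at all times.

Increasing $s$ by $L$ increases $a$ by $kd(1+c)/2$ and $b$ by $kd(1-c)/2$, since both are multiples of $d$. Thus $y$ increases by the perimeter and the string closes. The shift $(s,t)\to(s-2cd,\,t+2d)$ sends $(a,b)$ to $(a+d,\,b-d)$ and leaves $y$ unchanged, which is the stated periodicity. Finally, the stretch at a vertex is $4/[A(4-A)]$ and varies in time. In a relative equilibrium the stretch at each corner is constant.
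\end{proof}

These orbits are not flappers. Their shape is fixed, while the tension and the speed of the material oscillate.

\subsection{Approximation of a given loop}

\begin{theorem}\label{th:dense}
Let $\bC$ be a continuously differentiable closed curve with $|\bC'|=\nu_0>1$, and let $\delta>0$. The same string has a relative periodic orbit, not a relative equilibrium, with $\bO=0$, $|\sigma-c|<\delta$ and
\[
|\br-\bC(x)|+|\br_s-\bC'(x)|+|\br_t-c\,\bC'(x)|<\delta,\qquad x=s+\sigma t,
\]
for all $t$ and almost all $s$. If $\bC$ is simple, the orbit can be chosen simple and of the same knot type.
\end{theorem}

\begin{proof}
Inscribe a polygon with short sides in $\bC$. Since $\bC'$ is uniformly continuous, the polygon and its tangent, parametrized at constant speed, are uniformly close to $\bC$ and $\bC'$. This remains true if the vertices are moved slightly.

The side lengths can be varied independently by such moves. Indeed, let $\ell_j$ and $\be_j$ be the length and direction of side $j$. A linear relation $\sum m_j\,d\ell_j=0$ requires $m_j\be_j=m_{j-1}\be_{j-1}$ at each vertex. The sides are not all parallel, so every $m_j$ vanishes. The map from vertices to side lengths is therefore locally onto, and a small move makes all the lengths rational.

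Choose a rational $\sigma$ near $c$ and scale the polygon, by a factor near 1, to the perimeter $L/(1-\sigma^2)$. Its sides have a common measure $d$. Divide $d$ by a suitable integer to make $k(1+\sigma)/2$ an integer. Proposition~\ref{pr:poly} now applies with $\sigma$ in place of $c$. As $\phi$ and $\phi'$ tend to zero, $y$ and its first derivatives tend uniformly to those of $x/(1-\sigma^2)$, which gives the estimate. A polygon that is close in position and tangent to a simple curve $\bC$ is simple and isotopic to it.
\end{proof}

\section{Generic smooth loops}

As the orbits of Theorem~\ref{th:dense} approach a smooth curve their periods tend to zero, so they do not grow from one of its linear modes. I now show that for most smooth curves no orbits do.

For an orbit (\ref{eq:rpo}), let a bar denote the mean over one period at fixed $x$, and let $\tilde\bX=\bX-\bar\bX$. I say that orbits \emph{branch} from $\bC$ if there is a sequence of relative periodic orbits, and of amplitudes $\epsilon\to0$, such that
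\begin{equation}
\sigma\to c,\quad \bO\to0,\quad \tau\to\tau_0\in(0,\infty),\quad
\bX\to\bC\ \text{in }W^{1,\infty},\quad \tilde\bX/\epsilon\to\bxi\ne0\ \text{in }H^1 . \label{eq:branch}
\end{equation}
Time is rescaled to the common period $\tau_0$ when the orbits are compared. The definition covers every family $\bX=\bC+\epsilon\bX_1+o(\epsilon)$ in $W^{1,\infty}$ whose first-order term depends on time, and it allows the ripple to have corners. In this sense the flappers of Sec.~IV branch from their staircases, and for Keller's string orbits branch from every curve.

Let $\mathcal C$ be the space of smooth closed curves with $|\bC'|=\nu_0$, with the $C^\infty$ topology. It is a complete metric space. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

\begin{theorem}\label{th:generic}
For every $\nu_0>1$, no orbits branch from a generic curve of $\mathcal C$. In particular, curves from which no orbits branch are dense among the smooth knots of every type.
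\end{theorem}

The proof shows that a ripple exerts a mean force on the curve, and that a generic curve cannot balance it.

\subsection{Linear spectrum of a sliding loop}

Let $\be=\bC'/\nu_0$. Under Eq.~(\ref{eq:branch}), $q\to0$ uniformly and $\tilde q/\epsilon\to\be\cdot\bxi_x/\nu_0^2$ in $L^2$. The oscillating part of Eq.~(\ref{eq:frame}), divided by $\epsilon$, therefore tends to
\begin{equation}
\bxi_{tt}+2c\,\bxi_{xt}=(P\be)_x,\qquad P=\be\cdot\bxi_x/\nu_0. \label{eq:lin}
\end{equation}
Consider one Fourier component $(\bxi,P)=\re[(\mathbf v,p)\exp(2ic\lambda t)]$ with $\lambda>0$, and define $\bw$ by
\begin{equation}
4ic^2\lambda\,\mathbf v=\bw+p\,\be. \label{eq:w}
\end{equation}
Equation~(\ref{eq:lin}) becomes $\bw'=-i\lambda(\bw+p\be)$. Differentiating Eq.~(\ref{eq:w}) and taking the component along $\be$ gives $p'=i\lambda(\be\cdot\bw+\gamma p)$, with $\gamma=1+4c^2\nu_0=4\nu_0-3$. The four-component vector $Y=(\bw,p)$ thus obeys
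\begin{equation}
Y'=i\lambda\,\mathsf AY,\qquad \mathsf A=\eta\mathsf H,\qquad
\mathsf H=\begin{pmatrix}I&\be\\ \be^T&\gamma\end{pmatrix},\qquad \eta=\operatorname{diag}(-1,-1,-1,1). \label{eq:Y}
\end{equation}
Since $\gamma>1$, the matrix $\mathsf H$ is positive definite. With periodic $Y$, the problem $-i\eta Y'=\lambda\mathsf HY$ is self-adjoint and has a discrete real spectrum. The eigenvalue zero belongs to constant $Y$ and has multiplicity four for every curve. The positive eigenvalues, listed in order with multiplicity, therefore depend continuously on $\bC$.

\subsection{The mean force of a ripple}

Averaging Eq.~(\ref{eq:frame}) over a period and integrating in $x$ gives
\[
\bar q\,\bar\bX_x+\overline{\tilde q\,\tilde\bX_x}=\mathbf F_\epsilon+2\sigma\,\bO\times\bar\bX+O(|\bO|^2),
\]
with $\mathbf F_\epsilon$ constant. Take the cross product with $\bar\bX_x$, which removes the first term. Then divide by $\epsilon^2+|\mathbf F_\epsilon|+|\bO|$ and pass to a subsequence. Since $\overline{\tilde q\tilde\bX_x}/\epsilon^2\to\overline{P\bxi_x}/\nu_0$ in $L^1$, the limit is
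\begin{equation}
\be\times\left(\kappa\,\overline{P\bxi_x}+\mathbf F+\mathbf G\times\bC\right)=0, \label{eq:force}
\end{equation}
with constants $\kappa$, $\mathbf F$ and $\mathbf G$ that do not all vanish. The staircase flappers meet this condition with $\mathbf F=\mathbf G=0$, because $P=0$ on the treads and $\bxi_x$ is parallel to $\be$ on the risers.

If $\bxi$ has a single frequency, then $\overline{P\bxi_x}=\frac12\re(p^*\mathbf v')$. By Eq.~(\ref{eq:w}),
\[
\mathbf v'=-\frac{\bw+p\be}{4c^2}+\frac{p'\be+p\be'}{4ic^2\lambda}.
\]
The term in $\be'$ contributes an imaginary vector to $p^*\mathbf v'$, so $\be\times\re(p^*\mathbf v')=-\be\times\re(p^*\bw)/(4c^2)$. Equation~(\ref{eq:force}) is then the case $\kappa_2=0$ of
\begin{equation}
\be\times\mathbf V=0,\qquad \mathbf V=\sum_{j=1}^2\kappa_j\re(p_j^*\bw_j)+\mathbf F+\mathbf G\times\bC . \label{eq:rel}
\end{equation}
Here the constants are real, and $Y_1$ and $Y_2$ are nonzero solutions of Eq.~(\ref{eq:Y}) with distinct positive $\lambda_1$ and $\lambda_2$.

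\subsection{Generic curves cannot balance the force}

Collect $Y_1$, $Y_2$, $\bC$ and the constants $\lambda_j$, $\kappa_j$, $\mathbf F$, $\mathbf G$ in a real vector $Z(x)$ with 29 components. It obeys a system $Z'=f(Z,\be)$, where the polynomial $f$ is the same for all curves. Call a curve \emph{free} if an identity
\begin{equation}
\mathbf a(Z)\cdot\be=b(Z), \label{eq:affine}
\end{equation}
holding on an interval along a solution of this system, always forces $\mathbf a(Z)=0$ and $b(Z)=0$ on that interval. Here $\mathbf a$ and $b$ range over the countably many polynomials with coefficients in the field $\mathbb Q(\nu_0)$.

\begin{lemma}\label{le:free}
A generic curve is free.
\end{lemma}

\begin{proof}
The argument is the dimension count of Thom's transversality theorem \cite{GG}. Suppose that Eq.~(\ref{eq:affine}) holds on an interval and that $\mathbf a\neq0$ somewhere on it. On a smaller interval either $\mathbf a\times\be\neq0$ or $\be=\pm\mathbf a/|\mathbf a|$. Let $(\theta_1,\theta_2)$ be coordinates of $\be$ in a fixed finite atlas of the sphere. In either case one coordinate is locally a smooth function of the other and of $Z$, say $\theta_1=\psi(Z,\theta_2)$. In the first case this follows from the implicit function theorem. Countably many functions $\psi$, independent of the curve, cover all the cases.

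Differentiate $\theta_1=\psi$ thirty times, using $Z'=f$. The jet of $\be$, by which I mean the 62 derivatives of $\theta_1$ and $\theta_2$ of orders 0 to 30, is then a smooth function of 60 numbers, namely $Z$ and the 31 derivatives of $\theta_2$. So if a curve is not free, its jet at some point lies in one of countably many fixed compact sets $\Sigma$, each a smooth image of a compact subset of $\mathbb R^{60}$.

The curves whose jets avoid a given $\Sigma$ form an open set. To see that this set is dense, take a short closed arc of any curve. Add a polynomial in $x$ of degree 30 to each of $\theta_1$ and $\theta_2$, and cut it off smoothly outside the arc. A point of the arc and a jet in $\Sigma$ determine the 62 coefficients smoothly. The coefficients for which the jet meets $\Sigma$ on the arc therefore lie in a smooth image of a set of dimension 61, which has measure zero. Choose small coefficients outside it.

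The condition $\oint\be\,dx=0$ can be restored by small changes of $\be$ near two points, away from the arc, whose tangents are not parallel. Such points exist because the rest of a closed curve cannot be straight. Repeating this on finitely many arcs that cover the loop, each time by a change small enough to preserve the earlier arcs, proves density.
\end{proof}

\begin{lemma}\label{le:norel}
On a free curve, Eq.~(\ref{eq:rel}) implies $\kappa_1=\kappa_2=0$ and $\mathbf F=\mathbf G=0$.
\end{lemma}

\begin{proof}
Each component of $\be\times\mathbf V=0$ has the form (\ref{eq:affine}), so $\mathbf V=0$. Define the real $4\times4$ matrices
\[
\mathsf S_m=\re\sum_{j=1}^2\kappa_j(i\lambda_j)^m\,Y_jY_j^\dagger ,
\]
which are symmetric for even $m$ and antisymmetric for odd $m$. Equation~(\ref{eq:Y}) and the identity $\mathsf A^T=\eta\mathsf A\eta$ give
\begin{equation}
\mathsf S_m'=\mathsf A\mathsf S_{m+1}-\mathsf S_{m+1}\mathsf A^T,\qquad
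(\mathsf S_m\eta)'=\mathsf A(\mathsf S_{m+1}\eta)-(\mathsf S_{m+1}\eta)\mathsf A. \label{eq:S}
\end{equation}
The sum in $\mathbf V$ consists of the first three entries of the last column of $\mathsf S_0$. Let $\boldsymbol\beta$ be the same entries of $\mathsf S_1$, and $\mathsf Q$ its upper left $3\times3$ block. By Eq.~(\ref{eq:S}),
\[
0=\mathbf V'=-(1+\gamma)\boldsymbol\beta-\mathsf Q\be+\nu_0\,\mathbf G\times\be .
\]
Since the curve is free, $\boldsymbol\beta=0$ and $\mathsf Q$ is the matrix of the cross product with $\nu_0\mathbf G$. Hence $\mathsf S_1$ is constant.

Now suppose that some $\mathsf S_m$ is constant. Then $\mathsf S_{m+1}\eta$ commutes with $\mathsf A$. This condition is affine in $\be$, so on a free curve it holds with $\be$ replaced by any vector. Taking the zero vector shows that $\mathsf S_{m+1}\eta$ is block diagonal. Taking the other vectors shows that it is a multiple of the identity. The multiple is constant, because the trace of $\mathsf S_{m+1}\eta$ is constant by Eq.~(\ref{eq:S}). By induction $\mathsf S_2$, $\mathsf S_3$ and $\mathsf S_4$ are constant multiples of $\eta$, and so is
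\[
\mathsf S_4+\lambda_2^2\,\mathsf S_2=\kappa_1\lambda_1^2(\lambda_1^2-\lambda_2^2)\,\re(Y_1Y_1^\dagger).
\]
The matrix $\re(Y_1Y_1^\dagger)$ has rank one or two, and $\eta$ has rank four. Thus $\kappa_1=0$, and likewise $\kappa_2=0$. Then $\mathsf Q=0$ gives $\mathbf G=0$, and $\mathbf V=0$ gives $\mathbf F=0$.
\end{proof}

It remains to exclude ripples with several frequencies. As in the work of Privat and Sigalotti on the Laplacian \cite{PS}, resonances are removed by showing that the variations of different eigenvalues are independent.

\begin{lemma}\label{le:nonres}
For a generic curve, no two distinct positive eigenvalues have a rational ratio.
\end{lemma}

\begin{proof}
Fix two positions $j<k$ in the list of positive eigenvalues and a rational number $r>1$. The curves with $\lambda_k=r\lambda_j$ form a closed set, and it suffices to show that this set has no interior. Suppose that it has. Multiplicities are upper semicontinuous, so those of $\lambda_j$ and $\lambda_k$ are constant on a smaller open set. By Lemma~\ref{le:free} this open set contains a free curve.

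Along a smooth path of curves through the free curve neither eigenvalue splits. Each therefore varies smoothly, together with its eigenspace. Differentiating $-i\eta Y'=\lambda\mathsf HY$ gives, for an eigenfunction with $\oint Y^\dagger\mathsf HY\,dx=1$,
\[
\frac{\delta\lambda}{\lambda}=-\oint Y^\dagger\,\delta\mathsf H\,Y\,dx=-2\oint\delta\be\cdot\re(p^*\bw)\,dx .
\]
The two eigenvalues have the same $\delta\lambda/\lambda$. Every smooth $\delta\be$ normal to $\be$ with $\oint\delta\be\,dx=0$ is tangent to such a path, since closure can be restored as in Lemma~\ref{le:free}. With a Lagrange multiplier $\mathbf F$, the vector $\re(p_j^*\bw_j)-\re(p_k^*\bw_k)+\mathbf F$ is therefore parallel to $\be$. This contradicts Lemma~\ref{le:norel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Let $\bC$ have the generic properties of Lemmas~\ref{le:free} and \ref{le:nonres}, and suppose that orbits branch from it. The limit $\bxi$ is nonzero and periodic with zero mean. Each of its positive frequencies is a multiple of $2\pi/\tau_0$ and is $2c$ times an eigenvalue. By Lemma~\ref{le:nonres} it has exactly one. Section VI\,B then gives Eq.~(\ref{eq:rel}) with constants that do not all vanish, which contradicts Lemma~\ref{le:norel}.
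\end{proof}

\section{Conclusion}

A Hookean string tied in any knot, at any stretch, has exactly periodic flappers. They are given by Eq.~(\ref{eq:flapper}), reach a finite amplitude, and have the period (\ref{eq:period}). Relative periodic orbits of the continuous string come arbitrarily close to every smooth sliding loop, in position, stretch and velocity. Hooke's law differs from Keller's in which shapes can flap, and not in which knots can. For Keller's string flappers branch from every curve. For Hooke's law the curve must balance the mean force of the ripple, Eq.~(\ref{eq:force}), and a generic smooth curve does not.

Three questions are left open. All the orbits constructed here have corners, and I have not proved that a smooth flapper exists on a knot, or that the smooth standing flappers computed on the ring persist in the continuum. Theorem~\ref{th:generic} agrees with the failure of the ripples of Ref.~\cite{T1} to return, but it concerns generic curves and does not decide the particular trefoil and figure eight simulated there. Finally, I have not determined the stability of the new orbits. For the first question Eq.~(\ref{eq:force}) shows where to look: a search for small smooth flappers should treat the shape of the knot as an unknown, to be found together with the ripple.

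\begin{thebibliography}{99}
\bibitem{Routh} E. J. Routh, \emph{The Advanced Part of a Treatise on the Dynamics of a System of Rigid Bodies} (Dover, New York, 1955).
\bibitem{HP} T. J. Healey and J. N. Papadopoulos, Steady axial motions of strings, J. Appl. Mech. \textbf{57}, 785 (1990).
\bibitem{H90} T. J. Healey, Stability and bifurcation of rotating nonlinearly elastic loops, Q. Appl. Math. \textbf{48}, 679 (1990).
\bibitem{H96} T. J. Healey, Stability of axial motions of nonlinearly elastic loops, Z. Angew. Math. Phys. \textbf{47}, 809 (1996).
\bibitem{Keller} J. B. Keller, Large amplitude motion of a string, Am. J. Phys. \textbf{27}, 584 (1959).
\bibitem{RR} P. Rosenau and M. B. Rubin, Phys. Rev. A \textbf{31}, 3480 (1985); Physica D \textbf{19}, 433 (1986).
\bibitem{T1} N. B. Tufillaro, Relative periodic orbits of a free spinning loop, arXiv:2611.23582 (2026).
\bibitem{T2} N. B. Tufillaro, Kink formation on a spinning relativistic elastic loop, arXiv:2612.11874 (2026).
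\bibitem{ACO} B. Allen, P. Casper, and A. Ottewill, Analytic results for the gravitational radiation from a class of cosmic string loops, Phys. Rev. D \textbf{50}, 3703 (1994).
\bibitem{KK} B. L. Keyfitz and H. C. Kranzer, A system of non-strictly hyperbolic conservation laws arising in elasticity theory, Arch. Ration. Mech. Anal. \textbf{72}, 219 (1980).
\bibitem{HHR} H. Hanche-Olsen, H. Holden, and N. H. Risebro, The Riemann problem for an elastic string with a linear Hooke's law, Q. Appl. Math. \textbf{60}, 695 (2002).
\bibitem{Reiff} A. M. Reiff, Existence of weak solutions to the elastic string equations in three dimensions, Q. Appl. Math. \textbf{60}, 401 (2002).
\bibitem{Young} R. Young, Wave interactions in nonlinear elastic strings, Arch. Ration. Mech. Anal. \textbf{161}, 65 (2002).
\bibitem{GR} J. M. Greenberg and M. Rascle, Time-periodic solutions to systems of conservation laws, Arch. Ration. Mech. Anal. \textbf{115}, 395 (1991).
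\bibitem{Hanna} J. A. Hanna, Rotating strings, J. Phys. A \textbf{46}, 235201 (2013).
\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities} (Springer, New York, 1973).
\bibitem{PS} Y. Privat and M. Sigalotti, The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent, ESAIM Control Optim. Calc. Var. \textbf{16}, 794 (2010).
\end{thebibliography}

\end{document}
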